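\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\C{\mathbb{C}}
\def\V{{\bf V}}
\def\E{{\bf E}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\LL{{\cal L}}
\def\ot{\otimes}
\def\st#1{\medskip{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent{\LARGE\bf Compatible associative products and $M$-structures: a short proof of the correspondence}

\vskip1cm\hfill
\begin{minipage}{13.5cm}
{\bf Abstract}

Odesskii and Sokolov showed that the associative products on $Mat_n$ compatible with the matrix product correspond bijectively to non-degenerate representations of $M$-structures. We give a short self-contained proof. The second product is written in terms of commutators, and the Leibniz rule reduces its associativity to a commutation condition and one equation of Yang--Baxter type. The $M$-structure then appears as a submodule of a known module, so no identities between structure constants have to be derived. We also prove the corresponding theorem for $PM$-structures and arbitrary semi-simple algebras.
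\end{minipage}

\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

Let $\V$ be an associative algebra over $\C$. A second associative product $\circ$ on $\V$ is called {\it compatible} with the first one if
\begin{equation}\label{pencil}
x\bullet y=xy+\lambda\,x\circ y
\end{equation}
is associative for all $\lambda\in\C$. Such pencils give compatible linear Poisson brackets, and through them integrable matrix equations \cite{CGM,OS2}.

The main theorem of Odesskii and Sokolov \cite[Theorem 2.3]{OS1} describes these products for $\V=Mat_n$. They are in bijection with non-degenerate representations of {\it $M$-structures}. An $M$-structure consists of two algebras $\A$ and $\B$, placed as isotropic subspaces in a bimodule $\LL$ with an invariant scalar product, such that a certain quadratic element $K$ of the enveloping algebra $U(\LL)$ is central. For direct sums of matrix algebras the same role is played by {\it $PM$-structures} \cite[Theorem 3.3]{OS1}.

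The proof in \cite{OS1} expands the associator of $\circ$ and extracts from it five families of relations, whose coefficients obey seven families of tensor identities. These are then compared with the relations of $U(\LL)$. The converse substitution and the consistency of the relations of $U(\LL)$ are left there as direct checks. The theorem is restated in \cite{OS3}, and the subject is surveyed in \cite{S}. We do not know of another proof.

Our proof rests on two observations. The first is that the second product can be written as
$$x\circ y=x\,k\,y+\sum_i\,[a_i,x]\,[b^i,y].$$
In this form the associator is computed in three lines. It vanishes exactly when $k$ commutes with all $a_i,b^i$ and one tensor $Y$ is zero. The second observation is that an element of $\LL$ is determined by the matrix representing it together with its scalar products with $\A$. This embeds $\LL$ into the $\A$-module $Mat_n\oplus\A^*$, and the equation $Y=0$ shows that the image is a submodule. The module axioms and the invariance of the scalar product then hold automatically.

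Several ingredients are borrowed. The definitions, the use of a shortest expression for $\circ$, and the way linear independence produces the algebras $\A$ and $\B$ come from \cite{OS1}. The products $xky$ and $[a,x][b,y]$ occur separately in Examples 1.1 and 1.2 there, and the former also occurs in \cite{CGM}. Lemma 1.1 below is a standard fact on non-commutative differential forms (cf.\ \cite{CQ}), and Proposition 1.1 is an explicit form of Hochschild's vanishing theorem \cite{H}. Three of the four terms of $Y$ form the associative Yang--Baxter expression of Aguiar \cite{A}. A different Yang--Baxter equation, with spectral parameters, is attached to compatible products in \cite{OS3}. To embed $\LL$ into $U(\LL)$ we use van der Waerden's trick of acting on a space of normal forms, namely those of \cite[Theorem 2.4]{OS1}. None of these results is assumed in the proofs.

In Section {\bf 1} we obtain the commutator form of the second product. In Section {\bf 2} we find its associator and prove the correspondence for $Mat_n$. Section {\bf 3} treats semi-simple algebras.

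\section{Compatible multiplications and commutators}

In Sections 1 and 2 we put $\V=Mat_n$ and $\bar\V=\V/\C1$. Repeated Latin indices are summed.

Collecting powers of $\lambda$, we see that (\ref{pencil}) is associative for all $\lambda$ if and only if $\circ$ is associative and
\begin{equation}\label{coc}
(x\circ y)z+(xy)\circ z=x(y\circ z)+x\circ(yz).
\end{equation}

\st{Lemma 1.1.} (a) The rule $u_0\ot\dots\ot u_s\mapsto u_0x_1u_1\cdots x_su_s$ identifies $\V^{\ot(s+1)}$ with the space of $s$-linear maps $\V^s\to\V$.

(b) The rule $u_1\ot\dots\ot u_s\mapsto[u_1,x_1]\cdots[u_s,x_s]$ embeds $\bar\V^{\ot s}$ into this space.

\st{Proof.} (a) A tensor product of matrix units gives the map that takes one prescribed entry from each argument and puts their product in a prescribed position. These maps form a basis.

(b) Expand the commutators and use (a). Every term except $u_1\ot\dots\ot u_s\ot1$ has $1$ in one of the first $s$ places. So the projection to $\bar\V^{\ot s}\ot\V$ recovers the original tensor. $\square$

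\st{Proposition 1.1.} The bilinear products satisfying (\ref{coc}) are exactly the products
\begin{equation}\label{nf}
x\circ y=x\,k\,y+[a_i,x]\,[b^i,y],\qquad k,a_1,\dots,a_p,b^1,\dots,b^p\in\V.
\end{equation}
The product $\circ$ and the pair consisting of $k\in\V$ and $r=a_i\ot b^i\in\bar\V\ot\bar\V$ determine each other.

\st{Proof.} Put $c=k-a_ib^i$. Expanding the commutators turns (\ref{nf}) into
\begin{equation}\label{R}
x\circ y=R(x)y+xR(y)-R(xy),\qquad R(x)=a_i\,x\,b^i+c\,x.
\end{equation}
Every product $R(x)y+xR(y)-R(xy)$ satisfies (\ref{coc}), and by Lemma 1.1(a) every operator $R$ has the indicated form.

Conversely, write $x\circ y=\sum uxvyw$. Then (\ref{coc}) reads
$$\sum\,(u\ot v\ot w\ot1+u\ot1\ot v\ot w)=\sum\,(1\ot u\ot v\ot w+u\ot v\ot1\ot w).$$
Applying $\tau=\frac1n{\rm tr}$ to the last factor gives (\ref{R}) with $R(x)=\sum uxv\,\tau(w)$.

Finally, $k=1\circ1$, and then $r$ is determined by Lemma 1.1(b). $\square$

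\medskip
We call (\ref{nf}) {\it reduced} if both families $a_1,\dots,a_p$ and $b^1,\dots,b^p$ are linearly independent modulo scalars. A shortest expression for $r$ is reduced. Two reduced expressions differ by a linear change of the $a_i$, the contragredient change of the $b^i$, and addition of scalars. The letter $c$ will always denote $k-a_ib^i$. Formula (\ref{R}) is the form of the second product used in \cite{OS1}.

\section{Matrix case}

\subsection{Associativity of the second product}

{\bf Theorem 2.1.} A reduced product (\ref{nf}) is associative if and only if $k$ commutes with all $a_i,b^i$ and the tensor
$$Y=a_ia_j\ot b^j\ot b^i+a_i\ot a_j\ot b^jb^i-a_i\ot b^ia_j\ot b^j+a_i\ot c\ot b^i$$
vanishes in $\bar\V^{\ot3}$. In this case ${\bf A}=\langle1,a_1,\dots,a_p\rangle$ and ${\bf B}=\langle1,b^1,\dots,b^p\rangle$ are subalgebras of $\V$.

\st{Proof.} In the associator of (\ref{nf}) the terms quadratic in $k$ cancel. The terms linear in $k$ add up to
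$$[a_i,xk]y[b^i,z]-[a_i,x]y[b^i,kz]=x[a_i,k]y[b^i,z]-[a_i,x]y[b^i,k]z+[a_i,x][k,y][b^i,z].$$
For the remaining terms put $\omega(x,y)=[a_i,x][b^i,y]$. Open the outer commutator and use the Leibniz rule once:
\begin{align*}
\omega(\omega(x,y),z)&=\phantom{-}[a_ia_j,x][b^j,y][b^i,z]-[a_i,x]a_j[b^j,y][b^i,z]-[a_i,x][b^i,y]a_j[b^j,z],\\
\omega(x,\omega(y,z))&=-[a_i,x][a_j,y][b^jb^i,z]+[a_i,x][a_j,y]b^j[b^i,z]+[a_i,x]b^i[a_j,y][b^j,z].
\end{align*}
In the difference, the second terms combine to $-[a_i,x][a_jb^j,y][b^i,z]$ and the third terms to $-[a_i,x][b^ia_j,y][b^j,z]$. Hence
\begin{equation}\label{ass}
(x\circ y)\circ z-x\circ(y\circ z)=x[a_i,k]y[b^i,z]-[a_i,x]y[b^i,k]z+Y(x,y,z),
\end{equation}
where $Y(x,y,z)$ is the trilinear map attached to $Y$ by Lemma 1.1(b). So the conditions are sufficient.

Suppose that $\circ$ is associative. Setting $x=1$ in (\ref{ass}) gives $[a_i,k]\ot(b^i\ot1-1\ot b^i)=0$. Reducing the middle factor modulo scalars, we get $[a_i,k]=0$, because the $b^i$ are independent in $\bar\V$. In the same way $z=1$ gives $[b^i,k]=0$. Now $Y=0$ by Lemma 1.1(b).

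If the first factor of $Y$ is reduced modulo ${\bf A}$, only $a_ia_j\ot b^j\ot b^i$ survives. Thus $a_ia_j\in{\bf A}$. Reducing the third factor modulo ${\bf B}$ gives $b^jb^i\in{\bf B}$. $\square$

\st{Example 2.1.} Let $p=1$. If $\circ$ is associative, we can add scalars to $a$ and $b$ so that $a^2$ and $b^2$ become scalars. Then $Y=a\ot(k-ab-ba)\ot b$, and $ab+ba$ commutes with $a$ and $b$. So the associative products with $p=1$ are
$$x\circ y=x(ab+ba+t)y+[a,x][b,y],\qquad a^2,\ b^2,\ t\in\C1.$$

\subsection{$M$-structures and their representations}

We recall the definitions of \cite{OS1}. The letters $a,a'$ denote elements of $\A$, the letters $b,b'$ elements of $\B$, and $v$ an element of $\LL$.

\st{Definition.} A {\it weak $M$-structure} is a finite-dimensional space $\LL$ with a non-degenerate symmetric form $(\cdot,\cdot)$ and isotropic subspaces $\A,\B$, such that:

{\bf 1.} $\A$ and $\B$ are associative algebras with a common unity $1$, $\ \A\cap\B=\C1$, and $\A+\B$ has codimension one.

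{\bf 2.} $\LL$ carries a left action of $\B$ and a right action of $\A$. They commute and extend the products of $\B$ and $\A$.

{\bf 3.} $(va,a')=(v,aa')$ and $(b',bv)=(b'b,v)$.

\medskip
Since $\dim\LL=\dim\A+\dim\B$, we have $\A^\perp=\A$, $\B^\perp=\B$ and $(\A+\B)^\perp=\C1$. Choose $A_1,\dots,A_p\in\A$ and $B^1,\dots,B^p\in\B$ that give dual bases of $\A/\C1$ and $\B/\C1$. The plane orthogonal to them contains a unique isotropic vector $C$ with $(1,C)=1$. We call $1,A_i,B^i,C$ a {\it standard basis}. In this basis
\begin{equation}\label{exp}
v=(v,C)\,1+(v,B^l)A_l+(v,A_l)B^l+(v,1)\,C.
\end{equation}

Let $U(\LL)$ be the algebra generated by the linear space $\LL$, with the relations that the product of $b$ and $v$ is $bv$ and the product of $v$ and $a$ is $va$. Put
$$K=A_iB^i+C\in U(\LL).$$
This element does not depend on the standard basis. Indeed, it is preserved by contragredient linear changes of the $A_i$ and $B^i$, and by the shifts $A_i\to A_i+\xi_i$, $\ B^i\to B^i+\eta^i$, $\ C\to C-\xi_iB^i-\eta^iA_i-\xi_i\eta^i$.

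\st{Definition.} A weak $M$-structure is an {\it $M$-structure} if $\LL$ embeds into $U(\LL)$ and $K$ is central. A unital representation $\rho:U(\LL)\to Mat_n$ is {\it non-degenerate} if it is injective on $\A$ and on $\B$. Pairs $(\LL,\rho)$ and $(\LL',\rho')$ are {\it equivalent} if some isometry $\LL\to\LL'$ preserves $1,\A,\B$ and the actions, and carries $\rho$ to $\rho'$.

\medskip
The embedding of $\LL$ is required in \cite{OS1} but not in \cite{OS3}. We shall prove it and never use it, so the theorem holds under either convention.

\st{Theorem 2.2} (Odesskii--Sokolov). Formula (\ref{nf}), or equivalently (\ref{R}), with
$$a_i=\rho(A_i),\qquad b^i=\rho(B^i),\qquad c=\rho(C),\qquad k=\rho(K)$$
defines a bijection between equivalence classes of pairs $(\LL,\rho)$, where $\LL$ is an $M$-structure and $\rho$ is a non-degenerate $n$-dimensional representation of $U(\LL)$, and associative products on $Mat_n$ compatible with the usual one.

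\medskip
We first introduce two tools that do not involve the actions. They need only the form, the algebras $\A$ and $\B$, and a linear map $\rho:\LL\to\V$ whose restrictions to $\A$ and $\B$ are injective unital homomorphisms.

The first tool is the element
$$F^i_j=(B^lB^i,A_j)A_l+(B^i,A_jA_l)B^l+\delta^i_jC.$$
By (\ref{exp}) it is, up to adding a multiple of $1$, the only solution of
\begin{equation}\label{F}
(F^i_j,a)=(B^i,A_ja),\qquad(b,F^i_j)=(bB^i,A_j)\qquad\hbox{for all }a,b.
\end{equation}
Modulo scalars we have $a_ja_l\equiv(B^i,A_jA_l)a_i$ and $b^lb^i\equiv(B^lB^i,A_j)b^j$, again by (\ref{exp}). Substituting this into the first two terms of $Y$, we obtain
\begin{equation}\label{YF}
Y=a_i\ot\bigl(\rho(F^i_j)-b^ia_j\bigr)\ot b^j.
\end{equation}

The second tool is the map
$$\Phi:\LL\to\V\oplus\A^*,\qquad\Phi(v)=\bigl(\rho(v),\,(v,\cdot)\bigr).$$
It is injective, because $\A^\perp=\A$ and $\rho$ is injective on $\A$. Its target is a right $\A$-module: $\A$ acts on $\V$ through $\rho$, and on $\A^*$ by $(fa)(a')=f(aa')$. The two conditions $\rho(va)=\rho(v)\rho(a)$ and $(va,a')=(v,aa')$ on a right action say precisely that
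\begin{equation}\label{Phi}
\Phi(va)=\Phi(v)\,a.
\end{equation}
So there is at most one such action, and it exists if and only if $\Phi(\LL)$ is a submodule.

Everything here is symmetric under reversing all products and exchanging $\A$ with $\B$ and $A_i$ with $B^i$. In particular, the same statement holds for the left action of $\B$.

\st{Proof of Theorem 2.2.} {\it The map is well defined.} Let $(\LL,\rho)$ be given. The product (\ref{nf}) is reduced. It depends only on $k$ and $r$, hence only on the equivalence class of $(\LL,\rho)$. By property {\bf 3}, the element $B^iA_j$ solves (\ref{F}), so it differs from $F^i_j$ by a scalar. Thus $Y=0$ by (\ref{YF}). Since $K$ is central, Theorem 2.1 shows that $\circ$ is associative, and it is compatible by Proposition 1.1.

{\it The map is injective.} Suppose that two pairs give the same product. Then they give the same $k$ and $r$, so their standard bases can be chosen to have the same images $a_i,b^i,c$. The linear map matching these bases is an isometry and carries $\rho$ to $\rho'$. By non-degeneracy it preserves the products of $\A$ and $\B$. By (\ref{Phi}) and its mirror image it preserves the actions.

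Surjectivity is proved in the next subsection.

\subsection{Construction of the $M$-structure}

Let $\circ$ be associative and compatible, and write it in reduced form. Let $\LL$ be the space with basis $1,A_i,B^i,C$, equipped with the form for which this basis is standard. Let $\rho:\LL\to\V$ send the basis to $1,a_i,b^i,c$. Then $\rho$ maps $\A=\langle1,A_i\rangle$ and $\B=\langle1,B^i\rangle$ bijectively onto the algebras ${\bf A}$ and ${\bf B}$ of Theorem 2.1. We use it to define the products of $\A$ and $\B$. Note that $\rho$ need not be injective on the whole of $\LL$.

\st{Step 1. The actions.} Since $Y=0$, formula (\ref{YF}) shows that $\rho(F^i_j)-b^ia_j$ is a scalar. So there is $G^i_j\in F^i_j+\C1$ with $\rho(G^i_j)=b^ia_j$. Together with (\ref{F}) this means that
$$\Phi(G^i_j)=\Phi(B^i)A_j.$$
Also $\Phi(a')a=\Phi(a'a)$.

If $p=0$, then $\A=\B=\C1$ and the actions are trivial. If $p>0$, then $\A$, $\B$ and the $G^i_j$ span $\LL$. Therefore $\Phi(\LL)$ is the submodule generated by $\Phi(\B)$, and (\ref{Phi}) defines the right action. The left action is obtained symmetrically.

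Both actions give $B^iA_j=G^i_j$, so the notation $ba$ is unambiguous. For $p>0$ the elements $v=b'a'$ span $\LL$, and for them
$$(bv)a=(bb')(a'a)=b(va).$$
Thus $\LL$ is a weak $M$-structure, and $\rho$ extends to a representation of $U(\LL)$.

\st{Step 2. The element $K$ is central.} By (\ref{exp}) and property {\bf 3}, we have modulo $\A$
$$B^iA_j\equiv(B^i,A_jA_l)B^l+\delta^i_jC,\qquad CA_j\equiv(C,A_jA_l)B^l.$$
Since $A_jA_l=(B^i,A_jA_l)A_i+(C,A_jA_l)1$, it follows that in $\A\ot\LL$
\begin{equation}\label{T}
A_i\ot B^iA_j+1\ot CA_j=A_jA_l\ot B^l+A_j\ot C+T_j,\qquad T_j\in\A\ot\A.
\end{equation}
Let $\mu:\A\ot\A\to\A$ be the multiplication. Multiplying out (\ref{T}) in $U(\LL)$, we get $KA_j-A_jK=\mu(T_j)$. The right hand side comes from $\A$, and $\rho$ sends it to $[k,a_j]=0$. Hence $\mu(T_j)=0$ and $K$ commutes with $\A$. By symmetry it commutes with $\B$. Since $\A$, $\B$ and $K$ generate $U(\LL)$, it is central.

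\st{Step 3. The space $\LL$ embeds into $U(\LL)$.} Let $\kappa$ be an indeterminate, and consider the left $\A[\kappa]$-module $N=\A[\kappa]\ot\B$. Define an injective linear map $\iota:\LL\to N$ by
$$\iota(a)=a\ot1,\qquad\iota(b)=1\ot b,\qquad\iota(C)=\kappa\ot1-A_i\ot B^i.$$
Let $v\in\LL$ act on $N$ from the right by $(w\ot b)\cdot v=w\,\iota(bv)$.

We claim that $\iota(v)\cdot a=\iota(va)$. For $v\in\A+\B$, and for $a=1$, this is immediate. Applying the map $a\ot v\mapsto a\,\iota(v)$ to (\ref{T}) and using $\mu(T_j)=0$, we get
$$A_i\,\iota(B^iA_j)+\iota(CA_j)=\kappa A_j\ot1.$$
This is the claim for $v=C$ and $a=A_j$.

Now for $f=w\ot b'$ we have
$$(f\cdot b)\cdot v=w\,\iota(b'bv)=f\cdot(bv),\qquad(f\cdot v)\cdot a=w\,\iota(b'va)=f\cdot(va).$$
So $N$ is a right $U(\LL)$-module. Since $(1\ot1)\cdot v=\iota(v)$, no non-zero element of $\LL$ vanishes in $U(\LL)$.

Thus $\LL$ is an $M$-structure, $\rho$ is non-degenerate, and $(\LL,\rho)$ gives the product $\circ$. Theorem 2.2 is proved. $\square$

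\section{Semi-simple case}

Let now $\V=Mat_{n_1}\oplus\dots\oplus Mat_{n_m}$, realized by block diagonal matrices in $\E=Mat_{n_1+\dots+n_m}$. Let $e_1,\dots,e_m$ be the unities of the blocks and $S$ their span. The algebra $S$ takes over the role of the scalars. We put $\bar\E=\E/S$, and {\it all tensor products in this section are over $S$}.

Any $S$-bimodule $X$ is the direct sum of its components $X_{\alpha\beta}=e_\alpha Xe_\beta$, and
$$X\ot X'=\bigoplus_{\alpha,\beta,\gamma}X_{\alpha\beta}\ot_{\C}X'_{\beta\gamma}.$$
Greek indices are not summed unless indicated.

\subsection{Associativity of the second product}

{\bf Theorem 3.1.} The products on $\V$ satisfying (\ref{coc}) are exactly the products (\ref{nf}) with
$$k\in\V,\qquad a_i\in\E_{\alpha_i\beta_i},\qquad b^i\in\E_{\beta_i\alpha_i}$$
for some $\alpha_i,\beta_i$. The product determines $k$ and $r\in\bar\E\ot\bar\E$. The expression can be chosen reduced, that is, with both families linearly independent modulo $S$. A reduced product is associative if and only if $k$ commutes with all $a_i,b^i$ and $Y=0$ in $\bar\E^{\ot3}$. In this case $S+\langle a_i\rangle$ and $S+\langle b^i\rangle$ are subalgebras of $\E$.

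\st{Proof.} A tensor product of matrix units is non-zero over $S$ exactly when the entries it takes from its arguments lie in diagonal blocks. So the proof of Lemma 1.1 identifies $\E^{\ot(s+1)}$ with the $s$-linear maps $\V^s\to\E$, and embeds $\bar\E^{\ot s}$ into them. A map has values in $\V$ if and only if its tensor commutes with $S$.

In the proof of Proposition 1.1, take for $\tau$ the $S$-bimodule map $\E\to S$ given by the normalized traces of the diagonal blocks. The resulting tensor of $R$ commutes with $S$, so it lies in $\bigoplus\E_{\alpha\beta}\ot\E_{\beta\alpha}$. A shortest expression for each component of $r$ gives a reduced form.

Identity (\ref{ass}) was obtained from the Leibniz rule alone, so it holds in $\E$. The rest of the proof of Theorem 2.1 compares coefficients. This remains valid over $S$: if $X_i=X_ie_{\beta_i}$ for each $i$ and $X_i\ot b^i=0$, with $b^i$ taken in $\bar\E$, then all $X_i$ vanish. The same holds for the $a_i$ on the other side. The coefficients that occur, namely $[a_i,k]$, $[b^i,k]$, $a_ia_j$ and $b^jb^i$, lie in the required components. $\square$

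\subsection{$PM$-structures and their representations}

{\bf Definition.} A {\it weak $PM$-structure} is defined as a weak $M$-structure, except that $\A\cap\B=S$, the codimension of $\A+\B$ is $m$, and $\LL_{\alpha\beta}$ is orthogonal to all components other than $\LL_{\beta\alpha}$.

\medskip
In \cite{OS1} this orthogonality is listed as a property in Lemma 3.2; we take it as part of the definition.

A standard basis now consists of the $e_\alpha$ and of elements $A_i\in\A_{\alpha_i\beta_i}$, $B^i\in\B_{\beta_i\alpha_i}$, $C_\alpha\in\LL_{\alpha\alpha}$. Its only non-zero scalar products are $(A_i,B^i)=1$ for each $i$ and $(e_\alpha,C_\alpha)=1$ for each $\alpha$. Put $C=\sum_\alpha C_\alpha$. Changes of standard basis are as before, performed within each component.

The algebra $U(\LL)$, the element $K=A_iB^i+C$, {\it $PM$-structures}, non-degeneracy and equivalence are defined as in Subsection 2.2, with equivalences fixing $S$. A representation of dimension $(n_1,\dots,n_m)$ is a homomorphism $\rho:U(\LL)\to\E$ that is the identity on $S$.

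\st{Theorem 3.2} (Odesskii--Sokolov). Formula (\ref{nf}), or equivalently (\ref{R}), defines a bijection between equivalence classes of pairs $(\LL,\rho)$, where $\LL$ is a $PM$-structure and $\rho$ is a non-degenerate representation of dimension $(n_1,\dots,n_m)$, and associative products on $\V$ compatible with the usual one.

\st{Proof.} We follow Subsections 2.2 and 2.3, using Theorem 3.1 and making these substitutions:
\begin{itemize}
\item $\C1$ becomes $S$, and $\rho$ takes values in $\E$.
\item In (\ref{exp}) and in the expansion of $A_jA_l$, the terms $(v,C)1$ and $(v,1)C$ become $\sum_\alpha(v,C_\alpha)e_\alpha$ and $\sum_\alpha(v,e_\alpha)C_\alpha$.
\item $\delta^i_jC$ becomes $\delta^i_jC_{\beta_i}$, and $\iota(C_\alpha)=e_\alpha(\kappa\ot1-A_i\ot B^i)$.
\end{itemize}
Then $F^i_j\in\LL_{\beta_i\beta_j}$, and (\ref{F}), (\ref{YF}), (\ref{Phi}) hold as written. This gives the first two parts of the proof.

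In the construction, $\LL$ is an $S$-bimodule by the prescribed components of its basis. Comparing coefficients in (\ref{YF}), we get
$$G^i_j=F^i_j+t^i_je_{\beta_i},\qquad t^i_j\in\C,\qquad t^i_j=0\ \hbox{ unless }\beta_i=\beta_j.$$
Steps 2 and 3 are unchanged. In Step 3 the claim for $C_\alpha$ follows from the claim for $C$ on multiplying by $e_\alpha$ from the left.

Only Step 1 needs a new argument, because the products $ba$ may fail to span $\LL$. This spanning property was used twice.

{\it Existence of the actions.} Put
$$P^i_j=(B^lB^i,A_j)A_l+t^i_je_{\beta_i}\in\A,\qquad X_j=(C,A_jA_l)B^l-A_iP^i_j.$$
Then $(X_j,a)=(C,A_ja)$ for all $a$. The elements $G^i_j$ and $X_j$ satisfy the two congruences stated for $B^iA_j$ and $CA_j$ in Step 2. So (\ref{T}) holds for them, with $T_j=A_i\ot P^i_j-1\ot A_iP^i_j$. Applying $\rho$ and multiplying out, we find
$$a_ib^ia_j+\rho(X_j)=a_jk=ka_j,$$
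that is, $\rho(X_j)=ca_j$. Hence $\Phi(C)A_j=\Phi(X_j)$.

We also have $\Phi(v)e_\alpha=\Phi(ve_\alpha)$, so $\Phi(C_\alpha)A_j$ is $\Phi(X_j)$ or zero. Thus $\Phi(\LL)$ is a submodule and $CA_j=X_j$. Symmetrically, the left action exists and
$$B^sC=(B^lB^s,C)A_l-\bigl((B^s,A_iA_l)B^l+t^s_ie_{\beta_s}\bigr)B^i.$$

{\it The actions commute.} We first show that $(bv,a)=(b,va)$. For $v\in\A+\B$ this follows from property {\bf 3}. If $a$ or $b$ lies in $S$, it follows from property {\bf 3} and the orthogonality of components. The same orthogonality reduces the case $v=C_\alpha$ to $v=C$, where the formulas above give
$$(B^sC,A_j)=-(B^s,A_iA_l)(B^lB^i,A_j)-t^s_j=(B^s,CA_j).$$
Therefore
$$((bv)a,a')=(bv,aa')=(b,(va)a')=(b(va),a').$$
The elements $(bv)a$ and $b(va)$ also have the same image under $\rho$. Since $\Phi$ is injective, they are equal. $\square$

\vspace{8mm}
\centerline{\Large\bf Conclusion}
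\medskip

The proof explains the two parts of the definition of an $M$-structure. The equation $Y=0$ produces the algebras $\A$ and $\B$ and the bimodule $\LL$. Associativity with the first or the last argument equal to the unit matrix makes $K$ central, and $K$ is represented by $1\circ1$. The classification of structures with semi-simple $\A$ and $\B$ by affine Dynkin diagrams \cite{OS1,OS3} is a separate result and has not been considered here.

\begin{thebibliography}{9}

\bibitem{OS1} A. Odesskii and V. Sokolov, {\it Algebraic structures connected with pairs of compatible associative algebras}, Int. Math. Res. Not., 2006, Art. ID 43734. Statement numbers refer to arXiv:math/0512499.

\bibitem{OS2} A. Odesskii and V. Sokolov, {\it Integrable matrix equations related to pairs of compatible associative algebras}, arXiv:math/0604574.

\bibitem{OS3} A. Odesskii and V. Sokolov, {\it Pairs of compatible associative algebras, classical Yang--Baxter equation and quiver representations}, Commun. Math. Phys., {\bf 278}(1), 2008; arXiv:math/0611200.

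\bibitem{S} V. Sokolov, {\it Algebraic structures related to integrable differential equations}, arXiv:1711.10613.

\bibitem{CGM} J. F. Cari\~nena, J. Grabowski and G. Marmo, {\it Quantum bi-Hamiltonian systems}, Int. J. Mod. Phys. A, {\bf 15}, 4797--4810, 2000; arXiv:math-ph/0610011.

\bibitem{CQ} J. Cuntz and D. Quillen, {\it Algebra extensions and nonsingularity}, J. Amer. Math. Soc., {\bf 8}, 251--289, 1995.

\bibitem{H} G. Hochschild, {\it On the cohomology groups of an associative algebra}, Ann. of Math., {\bf 46}, 58--67, 1945.

\bibitem{A} M. Aguiar, {\it Infinitesimal Hopf algebras}, Contemp. Math., {\bf 267}, 1--29, 2000.

\end{thebibliography}

\end{document}
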